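\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\les}{\lesssim}
\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator*{\esup}{ess\,sup}
\newcommand{\pf}{\noindent{\bf Proof.\quad}}
\newcommand{\stoppf}{\hfill$\Box$\medskip}

\begin{document}
\title{A short proof of the blow up criterion for compressible nematic liquid crystal flows in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Huang, Wang and Wen proved that a strong solution of the compressible nematic liquid crystal flow in dimension three can be continued as long as $\|\D(u)\|_{L^\infty}+\|\nabla d\|_{L^\infty}^2$ is integrable in time. Here $\D(u)$ is the deformation tensor and $d$ is the director. We give a short proof of this theorem, allowing vacuum, locally Lipschitz pressure and all three of their boundary conditions. The successive higher order energy estimates are replaced by one linear differential inequality. It is obtained by adding $\int(|\nabla u|^3+|\nabla d|^6)$ to the energy of the material derivatives and using Korn's inequality.
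\end{abstract}

\section{Introduction}

In the continuum theory of Ericksen \cite{Ericksen} and Leslie \cite{Leslie}, a nematic liquid crystal is a fluid that carries a unit vector field, the mean direction of its molecules. Lin \cite{Lin} introduced a simplified model for incompressible fluids. Its compressible counterpart, in a domain $\Omega\subset\R^3$, is
\begin{align}
\rho_t+\di(\rho u)&=0,\label{mass}\\
\rho u_t+\rho u\cdot\nabla u+\nabla(P(\rho))&=\mathcal Lu-\Delta d\cdot\nabla d,\label{mom}\\
d_t+u\cdot\nabla d&=\Delta d+|\nabla d|^2d.\label{dir}
\end{align}
The unknowns are the density $\rho\ge0$, the velocity $u\in\R^3$ and the director $d\in S^2$, and $\mathcal Lu=\mu\Delta u+(\mu+\lambda)\nabla\di u$. We assume that
\begin{equation}\label{hyp}
\mu>0,\qquad 2\mu+3\lambda\ge0,\qquad P:[0,\infty)\to\R\ \text{ is locally Lipschitz}.
\end{equation}
For constant $d$ this is the compressible Navier--Stokes system. For $u=0$, equation \eqref{dir} is the harmonic map heat flow.

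We prescribe $(\rho,u,d)|_{t=0}=(\rho_0,u_0,d_0)$ and work in one of three settings, with $\nu$ denoting the outer unit normal.
\begin{itemize}
\item[(i)] Cauchy problem: $\Omega=\R^3$, and at infinity $\rho,u$ vanish and $d$ is constant, in the weak sense given by the spaces below.
\item[(ii)] Dirichlet and Neumann conditions: $\Omega$ is smooth and bounded, and $u=0$, $\partial_\nu d=0$ on $\partial\Omega$.
\item[(iii)] Navier-slip and Neumann conditions: $\Omega$ is smooth, bounded and simply connected, and $u\cdot\nu=0$, $\curl u\times\nu=0$, $\partial_\nu d=0$ on $\partial\Omega$.
\end{itemize}

We write $\int f=\int_\Omega f\,dx$, $\|f\|_r=\|f\|_{L^r(\Omega)}$, $D^{k,r}=\{f\in L^1_{\rm loc}:\nabla^kf\in L^r\}$ and $D^k=D^{k,2}$. The space $D^1_0$ consists of the vector fields $\phi\in L^6\cap D^1$ that vanish on $\partial\Omega$ in case (ii) and are tangent to $\partial\Omega$ in case (iii). The deformation tensor and the material derivative are
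$$\D(u)=\tfrac12\big(\nabla u+(\nabla u)^t\big),\qquad \dot f=f_t+u\cdot\nabla f.$$

\begin{definition}\label{def}
Fix $q\in(3,6]$. A strong solution on $[0,T]$ satisfies \eqref{mass}--\eqref{dir} almost everywhere, takes the initial and boundary values, and has $\rho\ge0$, $|d|=1$ and
\begin{gather*}
\rho\in C([0,T];H^1\cap W^{1,q}),\qquad \rho_t\in C([0,T];L^2\cap L^q),\\
u\in C([0,T];D^1_0\cap D^2)\cap L^2(0,T;D^{2,q}),\quad u_t\in L^2(0,T;D^1_0),\quad \sqrt\rho\,u_t\in L^\infty(0,T;L^2),\\
\nabla d\in C([0,T];H^2)\cap L^2(0,T;H^3),\qquad d_t\in C([0,T];H^1)\cap L^2(0,T;H^2).
\end{gather*}
\end{definition}

The local theory is due to Huang--Wang--Wen \cite{HWW2}. It extends the work of Cho--Choe--Kim \cite{CCK} on the Navier--Stokes system.

\begin{theorem}[\cite{HWW2}]\label{local}
Assume \eqref{hyp}. Let $0\le\rho_0\in L^1\cap H^1\cap W^{1,q}$, $u_0\in D^1_0\cap D^2$, $\nabla d_0\in H^2$ and $|d_0|=1$. Suppose that the data satisfy (i), (ii) or (iii), and that
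\begin{equation}\label{comp}
\mathcal Lu_0-\nabla(P(\rho_0))-\Delta d_0\cdot\nabla d_0=\sqrt{\rho_0}\,g,\qquad g\in L^2.
\end{equation}
Then there is a unique strong solution on some interval $[0,T_0]$. The time $T_0>0$ depends on the data only through an upper bound for
$$\|\rho_0\|_{L^1\cap H^1\cap W^{1,q}}+\|\nabla u_0\|_{H^1}+\|\nabla d_0\|_{H^2}+\|g\|_2 .$$
\end{theorem}

Existence and uniqueness are Theorem 1.2 of \cite{HWW2}. The lifespan there comes from the a priori estimate \cite[Theorem 2.1]{HWW2}, which involves the data only through the norms just listed.

Criteria for the breakdown of such solutions descend from those of Beale--Kato--Majda \cite{BKM} and Ponce \cite{Ponce} for the Euler equations. For the isentropic Navier--Stokes system with vacuum, Huang--Li--Xin \cite{HLX} showed that $\|\D(u)\|_{L^1_tL^\infty_x}$ controls the solution. Sun--Wang--Zhang \cite{SWZ} showed that $\|\rho\|_{L^\infty_tL^\infty_x}$ does so if $\lambda<7\mu$. For liquid crystals with the constraint $|d|=1$ relaxed, see Liu--Liu \cite{LL} and Liu \cite{Liu}. More recently, Xu--Zhang \cite{XZ} obtained Navier--Stokes criteria in terms of $\di u$ and $\curl u$, and Li--Yin--Zheng \cite{LYZ} derived a criterion in terms of $\D(u)$ for the Navier--Stokes/Cahn--Hilliard system from one of Serrin type.

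The purpose of this paper is to give a simpler proof of the following theorem.

\begin{theorem}[Huang--Wang--Wen \cite{HWW}]\label{main}
Let $(\rho,u,d)$ be the strong solution of Theorem \ref{local}, in any of the cases (i), (ii), (iii). If its maximal time of existence $T_*$ is finite, then
$$\int_0^{T_*}\big(\|\D(u)\|_\infty+\|\nabla d\|_\infty^2\big)\,dt=\infty.$$
\end{theorem}

\begin{remark}{\rm
(a) The proof in \cite{HWW} builds on \cite{HLX} and climbs through four levels: $L^r$ bounds for $\nabla d$; a coupled $L^2$ estimate for $(\nabla u,\nabla\rho,\nabla^2d)$; a coupled estimate for $(\sqrt\rho\,u_t,\nabla d_t)$; and an $L^q$ bound for $\nabla\rho$, which in case (iii) uses the effective viscous flux. We replace the first three by one differential inequality, whose proof involves no derivative of $\rho$ in the bounds and no $W^{2,r}$ estimate. We never use the effective viscous flux or estimate a boundary integral.

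(b) In \cite{HLX,HWW,LYZ,SWZ,XZ} the acceleration is estimated only after a separate argument has bounded $\nabla u$ in $L^\infty_tL^2_x$. That argument is not needed here, so the proof is shorter for the Navier--Stokes system as well.}
\end{remark}

The main ideas are the following.

\smallskip\noindent
(1) Take first $d$ constant and $\Omega=\R^3$. Hoff's estimate \cite{Hoff} (see also \cite[\S4]{SWZ}) for bounded density reads
$$\frac d{dt}\int\rho|\dot u|^2+c\int|\nabla\dot u|^2\le C\int\big(|\nabla u|^4+|\nabla u|^2\big).$$
Korn's inequality bounds the quartic term by $C\|\D(u)\|_\infty\int|\nabla u|^3$. (The comparability of $\nabla u$ and $\D(u)$ in integral norms is also pointed out in \cite{XZ}.)

\smallskip\noindent
(2) The new step is to put $\int|\nabla u|^3$ into the energy. No equation is needed to differentiate it, since $(\nabla u)^{\textstyle\cdot}=\nabla\dot u-\nabla u\nabla u$ gives
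$$\frac d{dt}\int|\nabla u|^3\le\frac c2\int|\nabla\dot u|^2+C\int|\nabla u|^4.$$
The right side contains only terms already present in (1), so the sum of the two inequalities closes. See Lemmas \ref{l:R}, \ref{l:u} and \ref{l:E}.

\smallskip\noindent
(3) The director is treated in the same way, with $\int|\nabla\dot d|^2$ and $\int|\nabla d|^6$. The exponents $3$ and $6$ are chosen so that all four integrals behave alike under parabolic scaling. See Lemmas \ref{l:d} and \ref{l:E}.

\smallskip\noindent
(4) The boundary conditions enter through the weak form of the equations. In case (iii) we make $\dot u$ tangential by adding a term quadratic in $u$, a device taken from Cai--Li \cite{CL}.

\smallskip\noindent
(5) The remaining norms then follow from linear elliptic estimates and the transport of $\rho$, much as in \cite{HLX,HWW}. See Lemma \ref{l:end}.

\section{Proof of Theorem \ref{main}}

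Assume for a contradiction that $T_*<\infty$ and
\begin{equation}\label{M0}
M_0:=\int_0^{T_*}\big(\|\D(u)\|_\infty+\|\nabla d\|_\infty^2\big)\,dt<\infty .
\end{equation}
We shall prove that
\begin{equation}\label{goal}
\esup_{0<t<T_*}\Big(\|\rho\|_{L^1\cap H^1\cap W^{1,q}}+\|\nabla u\|_{H^1}+\|\nabla d\|_{H^2}+\|\sqrt\rho\,\dot u\|_2\Big)<\infty .
\end{equation}
All computations are made on $[0,T]$ with $T<T_*$, where Definition \ref{def} applies, and the positive constants $c,C$ do not depend on $T$. Both $f\les g$ and $f=O(g)$ mean $|f|\le Cg$. We normalize $P(0)=0$. Our conventions are $(\nabla f)_{ij}=\partial_jf_i$, $(\di B)_i=\sum_j\partial_jB_{ij}$ and $B:B'=\sum_{i,j}B_{ij}B'_{ij}$.

Besides Sobolev and interpolation inequalities, we use four classical linear estimates:
\begin{align}
\|\phi\|_6+\|\nabla\phi\|_2&\les\|\di\phi\|_2+\|\curl\phi\|_2,&&\phi\in D^1_0,\label{divcurl}\\
\|\nabla u\|_4&\les\|\D(u)\|_4+\|\nabla u\|_2,\label{korn}\\
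\|\nabla^2u\|_r&\les\|\mathcal Lu\|_r+\|\nabla u\|_2,&&2\le r\le6,\label{lame}\\
\|\nabla d\|_{H^2}&\les\|\Delta d\|_{H^1}+\|\nabla d\|_2.\label{neu}
\end{align}
The first is elementary in cases (i) and (ii); for (iii) see \cite{Wahl}. The second is Korn's inequality in $L^4$ \cite[Chapter 10]{FN}. The last two are the elliptic estimates \cite{ADN} under our boundary conditions; for \eqref{lame} in case (iii) see also \cite[Lemma 2.4]{CL}.

Since $u$ is tangent to the boundary, we have the kinematic identities
\begin{equation}\label{kin}
\frac d{dt}\int f=\int(\dot f+f\di u),\qquad (\nabla f)^{\textstyle\cdot}=\nabla\dot f-\nabla f\,\nabla u.
\end{equation}
For a matrix field $B$ put $B^\circ=\dot B+(\di u)B-B(\nabla u)^t$, the rate associated with the Piola transform. If $\phi\in C_c^\infty(\overline\Omega)$ is independent of time, \eqref{kin} gives
\begin{equation}\label{piola}
\frac d{dt}\int B:\nabla\phi=\int B^\circ:\nabla\phi+\int B:\nabla(u\cdot\nabla\phi).
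\end{equation}

Finally, set
$$F=\nabla d,\qquad w=\dot d=\Delta d+|F|^2d,\qquad M=F^tF-\tfrac12|F|^2I,$$
$$S(\nabla u)=\mu\big(\nabla u-(\nabla u)^t\big)+(2\mu+\lambda)(\di u)I,\qquad \Sigma=S(\nabla u)-P(\rho)I-M.$$
As $|d|=1$, we have $w\cdot d=0$ and hence $w\cdot\Delta d=|w|^2$. Equation \eqref{mom} says $\rho\dot u=\di\Sigma$, and in case (iii) the vector $\Sigma\nu$ is normal to $\partial\Omega$. So in all three cases
\begin{equation}\label{weak}
\int\rho\dot u\cdot\phi+\int\Sigma:\nabla\phi=0,\qquad\phi\in D^1_0 .
\end{equation}
By \eqref{hyp} and \eqref{divcurl},
\begin{equation}\label{coer}
\int S(\nabla\phi):\nabla\phi=\int\big(\mu|\curl\phi|^2+(2\mu+\lambda)|\di\phi|^2\big)\ge c\|\nabla\phi\|_2^2,\qquad\phi\in D^1_0 .
\end{equation}

\medskip\noindent{\bf Step 1}. We begin with the standard bounds for the density and the physical energy.

\begin{lemma}\label{l:basic}
For $t<T_*$ and $r\in\{2,q\}$,
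\begin{gather}
\|\rho\|_1+\|\rho\|_\infty+\|F\|_2+\int_0^t\|\nabla u\|_2^2\,ds\le C,\label{basic}\\
\|\nabla\rho(t)\|_r\les1+\int_0^t\|\nabla^2u\|_r\,ds.\label{gradrho}
\end{gather}
\end{lemma}

\pf Since $u$ is bounded and $\nabla u\in L^2(0,T;W^{1,q})$, the flow $X_t$ of $u$ consists of $C^1$ diffeomorphisms of $\overline\Omega$. For $\xi\in\R^3$, the vector $\eta=\nabla X_t\,\xi$ satisfies $\partial_t|\eta|^2=2\eta\cdot\D(u)\eta$. Thus $\nabla X_t$ and its inverse have operator norm at most $e^{M_0}$. By \eqref{mass}, the mass is conserved and
$$\rho(X_t(y),t)=\rho_0(y)\exp\Big(-\int_0^t\di u(X_s(y),s)\,ds\Big).$$
This bounds $\rho$. Differentiating in $y$ and changing variables gives \eqref{gradrho}.

Next, \eqref{kin} gives $\frac12\frac d{dt}\int|F|^2=-\int|w|^2-\int M:\nabla u$. Adding \eqref{weak} with $\phi=u$, we get
$$\frac12\frac d{dt}\int\big(\rho|u|^2+|F|^2\big)+\int\big(S(\nabla u):\nabla u+|w|^2\big)=\int P(\rho)\di u\les\|\nabla u\|_2,$$
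because $|P(\rho)|\les\rho$. Now use \eqref{coer} and integrate in time.
\stoppf

\noindent{\bf Step 2}. We introduce the functional, and one function $R$ that will dominate the error terms.

In case (iii) let $n\in C^\infty(\overline\Omega)$ extend $\nu$. In cases (i) and (ii) let $n=0$. Define
$$\Gamma\phi=\big((u\cdot\nabla n)\cdot\phi\big)n,\qquad h=\Gamma u,\qquad v=\dot u+h.$$
In case (iii), differentiating $\phi\cdot n=0$ along the tangent field $u$ shows that $u\cdot\nabla\phi+\Gamma\phi$ is tangent whenever $\phi$ is. In case (ii), $u\cdot\nabla\phi$ vanishes on $\partial\Omega$. So in all cases
\begin{equation}\label{tang}
u\cdot\nabla\phi+\Gamma\phi\in D^1_0\quad\text{for }\phi\in D^1_0\cap D^2,\qquad\text{and}\qquad v\in L^2(0,T;D^1_0).
\end{equation}
For the director we use, in place of $\nabla w$,
$$N=F^\circ=\nabla w+FA,\qquad A=(\di u)I-2\D(u).$$
By \eqref{kin},
\begin{equation}\label{N}
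\nabla w=N+O(|F||\nabla u|),\qquad \dot F=N+O(|F||\nabla u|).
\end{equation}
Now put
\begin{align*}
E&=1+\int\big(\rho|v|^2+|N|^2+|\nabla u|^2+|\nabla u|^3+|F|^6\big),\\
R&=|\nabla u|+|\nabla u|^2+|F|^4+|F||N|+|w|^2,\\
a&=1+\|\D(u)\|_\infty+\|F\|_\infty^2+\|\nabla u\|_2^2 .
\end{align*}
By \eqref{M0} and \eqref{basic}, $a\in L^1(0,T_*)$. By \eqref{N} and Cauchy's inequality,
\begin{equation}\label{FF}
|F|\big(|\dot F|+|\nabla w|+|F||\nabla u|\big)\les|F||N|+|F|^4+|\nabla u|^2\le R .
\end{equation}

\begin{lemma}\label{l:R}
We have $\|R\|_2^2\les aE$ and $\|h\|_{H^1}\les\|R\|_2$.
\end{lemma}

\pf Korn's inequality \eqref{korn} gives
$$\|\nabla u\|_4^4\les\|\D(u)\|_\infty\|\nabla u\|_3^3+\|\nabla u\|_2^4\les aE.$$
Also $\|\nabla u\|_2^2\le E$ and $\int(|F|^8+|F|^2|N|^2)\le\|F\|_\infty^2E$. For the last term of $R$, the Neumann condition gives
$$\|w\|_4^4=\int|w|^2w\cdot\Delta d=-\int\nabla(|w|^2w):F\le3\|w\|_4^2\,\big\||F||\nabla w|\big\|_2 .$$
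Thus $\|w\|_4^4\le9\int|F|^2|\nabla w|^2\les aE$, by \eqref{FF} and the terms already treated.

The field $h$ vanishes unless we are in case (iii). There $\Omega$ is bounded, so \eqref{divcurl} gives $\|h\|_{H^1}\les\|u\|_{W^{1,4}}^2\les\|\nabla u\|_4^2\le\|R\|_2$.
\stoppf

\noindent{\bf Step 3}. We differentiate the momentum equation along the flow. Here and in Step 4, time differences justify the computation for strong solutions, as in \cite{LYZ}. We write $f^\tau(t)=f(t+\tau)$.

\begin{lemma}\label{l:u}
The function $\int\rho|v|^2$ lies in $W^{1,1}(0,T)$, and
$$\frac d{dt}\int\rho|v|^2+c\|\nabla v\|_2^2\le CaE .$$
\end{lemma}

\pf Let $\phi\in D^1_0\cap C_c^\infty(\overline\Omega)$. Differentiate \eqref{weak} by means of \eqref{piola}, and then apply \eqref{weak} to the test field in \eqref{tang}. This gives
$$\frac d{dt}\int\rho\dot u\cdot\phi=-\int\Sigma^\circ:\nabla\phi+\int\rho\dot u\cdot(u\cdot\nabla\phi+\Gamma\phi)+\int\Sigma:\nabla(\Gamma\phi).$$
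By \eqref{mass}, $\frac d{dt}\int\rho h\cdot\phi=\int\rho\dot h\cdot\phi+\int\rho h\cdot(u\cdot\nabla\phi)$. Adding, we obtain
\begin{equation}\label{rhov}
\langle(\rho v)_t,\phi\rangle=\int\rho v\cdot(u\cdot\nabla\phi)-\int\Sigma^\circ:\nabla\phi+J(\phi),
\end{equation}
where
$$J(\phi)=\int\big(\Sigma:\nabla(\Gamma\phi)+\rho\dot u\cdot\Gamma\phi+\rho\dot h\cdot\phi\big).$$
By Definition \ref{def}, the right side of \eqref{rhov} defines an element of $L^2(0,T;(D^1_0)^*)$. By density, \eqref{rhov} holds for all $\phi\in D^1_0$. Also $\rho_t=-\di(\rho u)\in C([0,T];L^{3/2})$. We may therefore integrate
$$\rho^\tau|v^\tau|^2-\rho|v|^2=(\rho^\tau v^\tau-\rho v)\cdot(v^\tau+v)-(\rho^\tau-\rho)\,v^\tau\cdot v$$
over $\Omega$, divide by $\tau$ and let $\tau\to0$. Since $\int\rho_t|v|^2=2\int\rho v\cdot(u\cdot\nabla v)$, the result is
\begin{equation}\label{hoff}
\frac12\frac d{dt}\int\rho|v|^2=\langle(\rho v)_t,v\rangle-\frac12\int\rho_t|v|^2=-\int\Sigma^\circ:\nabla v+J(v).
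\end{equation}

We have $|\Sigma|\les1+|\nabla u|+|F|^2$, $|P(\rho)^{\textstyle\cdot}|\les|\dot\rho|\les|\nabla u|$ and $|\dot M|\les|F||\dot F|$. So \eqref{kin} and \eqref{FF} give
$$\Sigma^\circ=S(\nabla\dot u)+O(R)=S(\nabla v)+O(R+|\nabla h|).$$
By \eqref{coer} and Lemma \ref{l:R},
\begin{equation}\label{diss}
\int\Sigma^\circ:\nabla v\ge c\|\nabla v\|_2^2-C(aE)^{1/2}\|\nabla v\|_2 .
\end{equation}

In cases (i) and (ii), $J=0$. In case (iii), $\Omega$ is bounded, and $\|\Sigma\|_4^2+\|u\|_{W^{1,4}}^2\les1+\|R\|_2$. Moreover $|\dot h|\les|u||\dot u|+|u|^3$ and $|\dot u|\les|v|+|u|^2$. Hence
\begin{align*}
|J(v)|&\les\|\Sigma\|_4\|u\|_{W^{1,4}}\|v\|_{H^1}+\int\rho\big(|u||v|^2+|u|^3|v|\big)\\
&\les(1+\|R\|_2)\|\nabla v\|_2+\|\sqrt\rho\,v\|_2\big(\|\nabla u\|_2\|\nabla v\|_2+\|\nabla u\|_2^3\big)\\
&\les(aE)^{1/2}\|\nabla v\|_2+aE .
\end{align*}
Insert this and \eqref{diss} in \eqref{hoff}, and apply Cauchy's inequality.
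\stoppf

\noindent{\bf Step 4}. We do the same for the director equation.

\begin{lemma}\label{l:d}
The function $\int|N|^2$ lies in $W^{1,1}(0,T)$, and
$$\frac d{dt}\int|N|^2\le CaE+C\|R\|_2\|\nabla\dot u\|_2 .$$
\end{lemma}

\pf By Definition \ref{def}, $w\in L^2(0,T;H^2)$ and $N\in L^2(0,T;H^1)$, while $w_t$ and $(FA)_t$ lie in $L^2(0,T;L^2)$. The Neumann condition gives $\int\Delta d\cdot\psi=-\int F:\nabla\psi$ for all $\psi\in H^1$. Differentiate this for $\psi=\phi\in C_c^\infty(\overline\Omega)$ by \eqref{kin} and \eqref{piola}, and subtract the case $\psi=u\cdot\nabla\phi$. We get
$$\int\big((\Delta d)^{\textstyle\cdot}+\Delta d\,\di u\big)\cdot\phi=-\int N:\nabla\phi .$$
Since $\phi$ is unrestricted on the boundary, $N\nu=0$ on $\partial\Omega$, and
\begin{equation}\label{divN}
\dot w=\di N+Z,\qquad Z=(|F|^2d)^{\textstyle\cdot}-\Delta d\,\di u .
\end{equation}
By \eqref{FF}, $|Z|\les|F||\dot F|+|F|^2|w|+(|w|+|F|^2)|\nabla u|\les R$.

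As $N\nu=0$, we have
$$\int\big(|N^\tau|^2-|N|^2\big)=-\int\di(N^\tau+N)\cdot(w^\tau-w)+\int(N^\tau+N):\big((FA)^\tau-FA\big).$$
Dividing by $\tau$ and letting $\tau\to0$ gives $\frac12\frac d{dt}\int|N|^2=-\int\di N\cdot w_t+\int N:(FA)_t$. Write $w_t=\dot w-u\cdot\nabla w$ and integrate the transport term by parts, using $\nabla(u\cdot\nabla w)=\nabla w\nabla u+u\cdot\nabla(N-FA)$. This yields
\begin{equation}\label{Nid}
\frac12\frac d{dt}\int|N|^2=-\int\di N\cdot\dot w+\int N:\big((FA)^{\textstyle\cdot}-\nabla w\nabla u\big)+\frac12\int|N|^2\di u .
\end{equation}
By \eqref{divN}, $-\di N\cdot\dot w\le\frac14|Z|^2\les R^2$. By \eqref{N} and $|\dot A|\les|\nabla\dot u|+|\nabla u|^2$,
$$N:\big((FA)^{\textstyle\cdot}-\nabla w\nabla u\big)=N^tN:(A-\nabla u)+O\big(|F||N|(|\nabla\dot u|+|\nabla u|^2)\big).$$
Because $N^tN$ is symmetric, the first term is $O(|\D(u)||N|^2)$. The second is $O(R|\nabla\dot u|+R^2)$. Thus the right side of \eqref{Nid} is at most $C(aE+\|R\|_2\|\nabla\dot u\|_2+\|R\|_2^2)$, and Lemma \ref{l:R} applies.
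\stoppf

\noindent{\bf Step 5}. The other terms of $E$ require only \eqref{kin}, and the estimate closes.

\begin{lemma}\label{l:E}
We have $\displaystyle\esup_{0<t<T_*}E+\int_0^{T_*}\big(\|\nabla v\|_2^2+\|R\|_2^2\big)\,dt\le C$.
\end{lemma}

\pf By \eqref{kin} and \eqref{FF},
\begin{align*}
\frac d{dt}\int\big(|\nabla u|^2+|\nabla u|^3\big)&\les\int\big(|\nabla u|+|\nabla u|^2\big)\big(|\nabla\dot u|+|\nabla u|^2\big)\le\|R\|_2\|\nabla\dot u\|_2+\|R\|_2^2,\\
\frac d{dt}\int|F|^6&\les\int|F|^5\big(|\dot F|+|F||\nabla u|\big)\les\|R\|_2^2 .
\end{align*}
Add these to Lemmas \ref{l:u} and \ref{l:d}. By Lemma \ref{l:R}, $\|\nabla\dot u\|_2\le\|\nabla v\|_2+C\|R\|_2$ and $\|R\|_2^2\les aE$. Cauchy's inequality then gives
\begin{equation}\label{key}
\frac{dE}{dt}+c\big(\|\nabla v\|_2^2+\|R\|_2^2\big)\le CaE .
\end{equation}
Since $E\in W^{1,1}(0,T)$ for every $T<T_*$, it has a finite initial value. Since $a\in L^1(0,T_*)$, Gronwall's inequality proves the lemma.
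\stoppf

\noindent{\bf Step 6}. We recover the remaining norms from the equations.

\begin{lemma}\label{l:end}
The bound \eqref{goal} holds.
\end{lemma}

\pf Lemma \ref{l:E} and \eqref{basic} bound $F$ in $L^2\cap L^6$. They also give $\|\nabla w\|_2\les\|N\|_2+\|F\|_6\|\nabla u\|_3\le C$, and so $\|w\|_2^2=-\int\nabla w:F\le C$. Apply \eqref{neu} to $\Delta d=w-|F|^2d$ and interpolate:
$$\|F\|_{H^2}\les1+\|F\|_4^2+\|F\|_6^3+\|F\|_6\|\nabla F\|_3\les1+\|F\|_2^{1/4}\|F\|_{H^2}^{3/4}.$$
Hence $\|\nabla d\|_{H^2}\le C$.

Since $\dot u=v-h$ and $\|h\|_2\les\|\nabla u\|_2^2$, we have $\|\sqrt\rho\,\dot u\|_2\le C$. Also $\|\dot u\|_6\les\|\nabla v\|_2+\|R\|_2$, which lies in $L^2(0,T_*)$. For $r\in\{2,q\}$, \eqref{mom}, \eqref{lame} and \eqref{basic} now give
\begin{equation}\label{D2u}
\|\nabla^2u\|_r\les1+\|\rho\dot u\|_r+\|\nabla\rho\|_r\les1+\|\dot u\|_6+\|\nabla\rho\|_r .
\end{equation}
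Inserting this in \eqref{gradrho} and using Gronwall's inequality, we get $\|\nabla\rho\|_r\le C$. The first inequality of \eqref{D2u}, with $r=2$, then gives $\|\nabla^2u\|_2\le C$.
\stoppf

\noindent{\bf Step 7}. Completion of the proof of Theorem \ref{main}.

\medskip
For almost every $t_1<T_*$, equation \eqref{mom} shows that $(\rho,u,d)(t_1)$ satisfies \eqref{comp} with $g=(\sqrt\rho\,\dot u)(t_1)$. By \eqref{goal} and Theorem \ref{local}, these data generate a strong solution on $[t_1,t_1+T_0]$, with $T_0>0$ independent of $t_1$. Choose such a $t_1>T_*-T_0$. By uniqueness the new solution agrees with $(\rho,u,d)$ on $[t_1,T_*)$, and so extends it beyond $T_*$. This contradicts the maximality of $T_*$, so \eqref{M0} is impossible.
\stoppf

\end{document}
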